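\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\clx}{\mathcal{X}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\step}[1]{\smallskip\noindent\textsf{Step #1:}}
\renewcommand{\proofname}{\textup{\textsf{Proof}}}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\sc Remark}

\begin{document}

\title[Polynomial characteristic functions]{Contractions with polynomial characteristic functions: an elementary approach}
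\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foias and Sarkar proved that a completely non-unitary contraction has a polynomial characteristic function exactly when it has an upper triangular form with a shift, a nilpotent operator and a co-shift on the diagonal. They also proved that the contraction determines the two multiplicities and, up to quasi-similarity, the minimal nilpotent entry. We give a short, self-contained proof of all three statements, using neither dilations nor the theory of the class $C_0$. An example shows that quasi-similarity cannot be improved to similarity, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

The characteristic function classifies completely non-unitary contractions up to unitary equivalence \cite[Chapter VI]{NF}, so it is natural to ask which operators correspond to the simplest functions. For polynomials the answer was found by Foias and Sarkar \cite{FS}. The purpose of this note is to prove their theorem by elementary means.

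We begin with the notions involved. Hilbert spaces are complex and separable, subspaces are closed, and operators are bounded. A contraction $T$ on $\clh$ is \emph{completely non-unitary} (c.n.u.) if it is unitary on no nonzero reducing subspace. Write $D_T=(I-T^*T)^{1/2}$ and $\cld_T=\overline{\ran}\,D_T$. The characteristic function of $T$ is
\begin{equation}\label{theta}
\Theta_T(z)=\Big[-T+\sum_{k\ge0}z^{k+1}D_{T^*}T^{*k}D_T\Big]\Big|_{\cld_T}\qquad(|z|<1).
\end{equation}
We shall use the subspaces
\[
\clm_1=\bigcap_{k\ge0}\ker D_TT^k,\qquad
\clm_{-1}=\bigcap_{k\ge0}\ker D_{T^*}T^{*k},\qquad
\clr=\clm_{-1}^\perp=\bigvee_{k\ge0}T^k\cld_{T^*}.
\]
Since $\|D_Th\|^2=\|h\|^2-\|Th\|^2$, the space $\clm_1$ is the largest invariant subspace on which $T$ is isometric. The space $\clm_{-1}$ plays the same role for $T^*$, and $\clr$ is invariant under $T$.

By a \emph{representation} of $T$ we mean a decomposition
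\begin{equation}\label{rep}
T=\begin{bmatrix}S&*&*\\0&N&*\\0&0&C\end{bmatrix}
\quad\text{on}\quad\clh=\clh_1\oplus\clh_0\oplus\clh_{-1},
\end{equation}
where $S$ and $C^*$ are unilateral shifts of any multiplicities and the \emph{central entry} $N$ is nilpotent. Any of the three spaces may be $\{0\}$. The \emph{order} of $N$ is the least $n\ge0$ with $N^n=0$, so order $0$ means $\clh_0=\{0\}$. All constant functions have degree $0$. We call \eqref{rep} \emph{reduced} if $\clh_0\cap\clm_1=\clh_0\cap\clm_{-1}=\{0\}$.

We write $A\prec^iB$ if $XA=BX$ for some injective $X$, and $A\prec B$ if $X$ can also be taken with dense range. The operators are \emph{quasi-similar}, $A\sim B$, if $A\prec B$ and $B\prec A$. As in \cite{FS}, a central entry is \emph{ultra-minimal} if it is $\prec^i$ every central entry of $T$.

\begin{Theorem}[Foias--Sarkar]\label{main}
Let $T$ be a c.n.u.\ contraction.

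\textup{(i)} $\Theta_T$ is a polynomial if and only if $T$ has a representation \eqref{rep}. Its degree is then the least order of a central entry.

\smallskip\noindent Suppose that $\Theta_T$ is a polynomial of degree $n$.

\textup{(ii)} Among the representations with $N$ of order $n$, exactly one (the \emph{canonical} one) has both the smallest $\clh_1$ and the largest $\clh_{-1}$, and exactly one (the \emph{$*$-canonical} one) has both the largest $\clh_1$ and the smallest $\clh_{-1}$. In the first $\clh_{-1}=\clm_{-1}$, and in the second $\clh_1=\clm_1$.

\textup{(iii)} Neither $\dim\ker S^*$ nor $\dim\ker C$ depends on the representation.

\textup{(iv)} Reduced representations exist, and their central entries are ultra-minimal. The ultra-minimal entries are exactly the central entries that lie in one quasi-similarity class.
\end{Theorem}

A unitary equivalence carries representations to representations. Hence the numbers in (iii) and the class in (iv) are unitary invariants of $T$. The statement collects Theorems 3.3, 4.1 and 5.5 and Corollary 3.4 of \cite{FS}; their Theorems 5.2 and 5.3 are contained in Theorem \ref{nil} below. We do not return to the degenerate and monomial special cases treated in Sections 6 and 7 of that paper.

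The triangular form was extended to row contractions in \cite{Po} and \cite{BHS}, along the lines of \cite{FS}, and was used in \cite{FPS} to factor $\Theta_T$. We know of no proof of (iii) or (iv) other than the original ones. The only result of operator theory that we assume is the Wold decomposition of an isometry.

In Section 2 we give an example that settles, in the negative, the question in \cite[Remark 5.6]{FS}. It is not needed for the proof.

In Section 3 we prove (i) and (ii). The subspaces are those of \cite{FS}, but one chain of inclusions replaces the computations with operator matrices.

In Section 4 we prove (iii). The original proof uses minimal isometric dilations, the splitting of isometric liftings, and the equality of the defect indices of a $C_{00}$ contraction. We write both multiplicities as the same sum of squares. This adapts the classical double count, usually credited to Halperin, for the multiplicity of a bilateral shift (see \cite[Section I.2]{NF}).

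In Section 5 we prove (iv). The original proof compares pairs of representations and invokes the theory of $C_0$ operators \cite{B}. We use one fixed projection and a rank criterion for quasi-similarity. The criterion is a known consequence of the Jordan model of Apostol, Douglas and Foias \cite{ADF} (see also \cite{W}), but we prove it directly.

\section{A motivating example}

The following example shows that (iv) is the most one can expect.

\begin{Proposition}\label{example}
There is a c.n.u.\ contraction with two reduced representations whose central entries are not similar.
\end{Proposition}

\begin{proof}
Take a Hilbert space with orthonormal basis $\{g\}\cup\{e_k\}_{k\in\mathbb Z}$, and numbers $c,s>0$ with $c^2+s^2=1$. Put $u=se_0+ce_1$ and $v=ce_0-se_1$, and define
\[
Tg=\tfrac12v,\qquad Te_{-1}=u,\qquad Te_0=0,\qquad Te_k=e_{k+1}\quad(k\ne-1,0).
\]
These images are mutually orthogonal, so $T$ is a contraction with $\cld_T=\spn\{g,e_0\}$ and $\cld_{T^*}=\spn\{g,v\}$. From $T^*g=0$, $T^*e_0=se_{-1}+\frac c2g$ and $Tv=-se_2$ we obtain
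\[
\clm_1=\bigvee_{k\ge1}e_k,\qquad \clr=\spn\{g,v\}\oplus\bigvee_{k\ge2}e_k .
\]
Since $T|_{\clm_1}$ is a shift, $T$ is c.n.u. The decompositions
\[
\bigvee_{k\ge2}e_k\oplus\spn\{v,g\}\oplus\Big(\mathbb Cu\oplus\bigvee_{k\le-1}e_k\Big),
\qquad
\bigvee_{k\ge1}e_k\oplus\spn\{e_0,g\}\oplus\bigvee_{k\le-1}e_k
\]
are representations of $T$, with central entries
\[
\begin{bmatrix}0&1/2\\0&0\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}0&c/2\\0&0\end{bmatrix}.
\]
Both are reduced because $\langle v,e_0\rangle=c\ne0$.

Now form the direct sum of these operators for $c=\frac12,\frac13,\dots$. It is c.n.u., and it inherits two reduced representations, since $\clm_{\pm1}$ are computed summand by summand. The second central entry is compact and the first is not.
\end{proof}

For the related question of when all minimal passive realizations of a transfer function are similar, see \cite{AN}.

\section{Polynomial characteristic functions and triangular forms}

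From now on $T$ is a c.n.u.\ contraction on $\clh$. We describe a decomposition $\clh=\clh_1\oplus\clh_0\oplus\clh_{-1}$ by the nested pair $(\clh_1,\clk)$, where $\clk=\clh_1\oplus\clh_0$.

\begin{Lemma}\label{pairs}
Let $n\ge0$.

\textup{(a)} $\Theta_T$ is a polynomial of degree at most $n$ if and only if $T^n\clr\subseteq\clm_1$.

\textup{(b)} A nested pair $(\clh_1,\clk)$ gives a representation with $N^n=0$ if and only if both subspaces are invariant under $T$ and
\begin{equation}\label{incl}
\clr\subseteq\clk,\qquad T^n\clk\subseteq\clh_1\subseteq\clm_1 .
\end{equation}
\end{Lemma}

\begin{proof}
(a) Taking adjoints in \eqref{theta}, we see that the degree condition means $D_TT^{i}\,T^n\,T^{j}D_{T^*}=0$ for all $i,j\ge0$. By the definitions of $\clm_1$ and $\clr$, this is the stated inclusion.

(b) The matrix of $T$ is upper triangular exactly when $\clh_1$ and $\clk$ are invariant. In that case $N^n=0$ means $T^n\clk\subseteq\clh_1$. Also, $S=T|_{\clh_1}$ is isometric exactly when $\clh_1\subseteq\clm_1$, and $C^*=T^*|_{\clk^\perp}$ is isometric exactly when $\clk^\perp\subseteq\clm_{-1}$, that is, $\clr\subseteq\clk$.

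These isometries are automatically shifts. Indeed, let $\clu$ be the unitary part in the Wold decomposition of $S$. Then $T\clu=\clu$ and $T^*Th=h$ on $\clu$, so $T^*\clu=\clu$. Thus $\clu$ reduces $T$, and $\clu=\{0\}$. The same argument applies to $C^*$.
\end{proof}

\begin{proof}[\textup{\textsf{Proof of Theorem \ref{main} (i) and (ii)}}]
By \eqref{incl}, every representation with $N^n=0$ satisfies
\begin{equation}\label{chain}
\overline{T^n\clr}\subseteq\clh_1\subseteq\clm_1,\qquad
\clr\subseteq\clk\subseteq\{h:T^nh\in\clm_1\}.
\end{equation}
In particular $\Theta_T$ is a polynomial of degree at most $n$.

Conversely, let $\Theta_T$ have degree $n$, so that $T^n\clr\subseteq\clm_1$. Then the two left ends in \eqref{chain} form a nested pair of invariant subspaces satisfying \eqref{incl}, and so do the two right ends. Their central entries have order exactly $n$, since a smaller order would force a smaller degree. This proves (i). Since $\clh_{-1}=\clk^\perp$ and a representation is determined by its pair, \eqref{chain} also proves (ii).
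\end{proof}

\section{Multiplicities of the shift and the co-shift}

Put $T_m=T^m$ for $m\ge0$ and $T_m=T^{*|m|}$ for $m<0$, so that $T_m^*=T_{-m}$. Since $T$ is isometric on the invariant subspace $\clm_1$,
\begin{equation}\label{stat}
\langle T^kf,T^le\rangle=\langle T_{k-l}f,e\rangle\qquad(e,f\in\clm_1,\ k,l\ge0).
\end{equation}

\begin{proof}[\textup{\textsf{Proof of Theorem \ref{main} (iii)}}]
Fix a representation, let $p$ be the order of $N$, and let $(e_i)$ be an orthonormal basis of $\ker S^*$. The contraction $T^p$ maps $\clk$ into $\clh_1$, and $C^k\to0$ strongly. Hence, for every $f\in\clh$,
\[
\dist(T^{k+p}f,\clh_1)\le\dist(T^kf,\clk)=\|C^kP_{\clh_{-1}}f\|\longrightarrow0 .
\]
If $f\in\clm_1$, then $\|T^kf\|=\|f\|$, and so $\|P_{\clh_1}T^kf\|\to\|f\|$. The vectors $T^le_i$, $l\ge0$, form an orthonormal basis of $\clh_1$. Parseval's identity and \eqref{stat} therefore give
\[
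\|f\|^2=\lim_{k\to\infty}\sum_i\sum_{l\ge0}|\langle T_{k-l}f,e_i\rangle|^2
=\sum_i\sum_{m\in\mathbb Z}|\langle T_mf,e_i\rangle|^2 .
\]
Let $S'$ be the shift in a second representation, and let $f$ run through an orthonormal basis $(f_j)$ of $\ker S'^*\subseteq\clm_1$. Adding, we obtain
\[
\dim\ker S'^*=\sum_{i,j}\sum_{m\in\mathbb Z}|\langle T_mf_j,e_i\rangle|^2\in[0,\infty].
\]
Because $T_m^*=T_{-m}$, the right side is symmetric in the two representations. Thus $\dim\ker S'^*=\dim\ker S^*$. For $C$, apply this to $T^*$, which has the diagonal $C^*,N^*,S^*$ on $\clh_{-1}\oplus\clh_0\oplus\clh_1$.
\end{proof}

\section{On the quasi-similarity of the nilpotent entries}

We first prove the rank criterion. Ranks take values in $\{0,1,\dots,\infty\}$, and $\rank A^0$ is the dimension of the underlying space. Step 2 below is Pt\'ak's way of splitting off a Jordan block \cite{Pt}.

\begin{Proposition}\label{rank}
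If $A$ and $B$ are nilpotent and $\rank A^k=\rank B^k$ for all $k\ge0$, then $A\sim B$.
\end{Proposition}

\begin{proof}
Let $A$ act on $\clx$. The two operators have the same order $n$, and the case $n=0$ is trivial. We use induction on the sum of the finite terms of the sequence $(\rank A^k)_{k\ge0}$.

\step{1} Suppose that $\rank A^{n-1}=\infty$. Let $(u_m)_{m\ge0}$ be an orthonormal basis of $\cle=\overline{\ran}\,A^{n-1}$. Let $V$ be an isometry of $\cle^\perp$ into the space of functions in $L^2=L^2(-1,1)$ that vanish on $(-1,0)$. Define a bounded operator $W\colon\clx\to L^2$ by
\[
(Wh)(t)=\sum_{m\ge0}\langle h,u_m\rangle\frac{t^m}{m!}+(VP_{\cle^\perp}h)(t).
\]
If $Wh=0$, the series is an entire function vanishing on $(-1,0)$. Then $h\perp\cle$ and $Vh=0$, so $h=0$. Thus $W$ is injective. Moreover $W\cle$ contains the polynomials. Hence $WA^{n-1}$ has dense range, that is, $A^{*(n-1)}W^*$ is injective.

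Define $X\colon\clx\to(L^2)^n$ and $J\colon(L^2)^n\to(L^2)^n$ by
\[
Xh=(Wh,WAh,\dots,WA^{n-1}h),\qquad J(f_0,\dots,f_{n-1})=(f_1,\dots,f_{n-1},0).
\]
Then $X$ is injective and $XA=JX$. We have $X^*f=\sum_jA^{*j}W^*f_j$. If $f_i$ is the first nonzero component of $f$, then
\[
A^{*(n-1-i)}X^*f=A^{*(n-1)}W^*f_i\ne0 .
\]
So $X^*$ is injective as well, and $A\prec J$. In the same way $B^*\prec J$, whence $J^*\prec B$. Reversing the coordinates shows that $J$ and $J^*$ are unitarily equivalent. Therefore $A\prec B$, and by symmetry $B\prec A$.

\step{2} Suppose that $\rank A^{n-1}<\infty$. Choose $x$ with $y=A^{n-1}x\ne0$, and consider the invariant subspaces
\[
\clx_1=\spn\{x,Ax,\dots,A^{n-1}x\},\qquad
\clx_2=\{h:\langle A^jh,y\rangle=0\text{ for }0\le j<n\}.
\]
If $h=\sum_{j=i}^{n-1}c_jA^jx$ with $c_i\ne0$, then $A^{n-1-i}h=c_iy$, so $h\notin\clx_2$. Hence $\dim\clx_1=n$ and $\clx_1\cap\clx_2=\{0\}$. Since $\clx_2$ has codimension at most $n$, the two subspaces are complementary. Thus $A$ is similar to $J_n\oplus A'$, where $J_n$ is the nilpotent $n\times n$ Jordan block and $A'=A|_{\clx_2}$. Likewise $B$ is similar to some $J_n\oplus B'$. Now
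\[
\rank A'^k=\rank A^k-\max(n-k,0)=\rank B'^k\qquad(k\ge0).
\]
The infinite ranks stay infinite, and the sum of the finite ones has decreased. By induction $A'\sim B'$, and so $A\sim B$.
\end{proof}

\begin{Corollary}\label{inj}
Let $A$ and $B$ be nilpotent.

\textup{(a)} If $A\prec^iB$ and $B\prec^iA$, then $A\sim B$.

\textup{(b)} If $YA=BY$ for some $Y$ with dense range, then $B\prec^iA$.
\end{Corollary}

\begin{proof}
(a) An injective $X$ with $XA=BX$ embeds $\ran A^k$ in $\ran B^k$. By symmetry the ranks agree.

(b) An operator and its adjoint have the same rank, so $A\sim A^*$ and $B\sim B^*$. The injective operator $Y^*$ gives $B^*\prec^iA^*$.
\end{proof}

Now let $\Theta_T$ be a polynomial of degree $n$. By Lemma \ref{pairs}, the pairs
\begin{equation}\label{min}
(\clm_1\cap\clr,\ \clr)\qquad\text{and}\qquad(\clm_1,\ \clm_1\vee\clr)
\end{equation}
give representations. Call their central entries $N_0$ and $N_{*0}$. Both representations are reduced. In the first, $\clh_0$ lies in $\clr$ and is orthogonal to $\clm_1\cap\clr$. In the second, $\clh_0$ is orthogonal to $\clm_1$ and lies in $\clm_1\vee\clr$. Let $N_*$ be the central entry of the $*$-canonical representation. The next theorem contains Theorem \ref{main} (iv).

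\begin{Theorem}\label{nil}
Let $N$ be the central entry of any representation of $T$.

\textup{(a)} $N_{*0}\prec^iN$.

\textup{(b)} $N$ is ultra-minimal if and only if $N\sim N_{*0}$.

\textup{(c)} If the representation is reduced, then $N\sim N_{*0}$ and $N\prec^iN_*$. In particular, $N_0\sim N_{*0}$.
\end{Theorem}

\begin{proof}
Let $P=I-P_{\clm_1}$. Then $PT=PTP$, because $\clm_1$ is invariant. The operator $N_{*0}$ is the restriction of $PT$ to $(\clm_1\vee\clr)\ominus\clm_1=\overline{P\clr}$.

(a) The invariant subspace $\clh_1\vee\clr$ lies between $\clh_1$ and $\clk$. Hence
\[
\clg=(\clh_1\vee\clr)\ominus\clh_1=\clh_0\ominus(\clh_0\cap\clm_{-1})
\]
is invariant under $N$. Since $P\clh_1=\{0\}$, the operator $Y=P|_{\clg}$ maps $\clg$ onto a dense subset of $\overline{P\clr}$. For $h\in\clg$ we have $Th-Nh\in\clh_1$, and so
\[
YNh=PTh=PTPh=N_{*0}Yh .
\]
Corollary \ref{inj} (b) gives $N_{*0}\prec^iN|_{\clg}\prec^iN$.

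(b) By (a), $N$ is ultra-minimal exactly when $N\prec^iN_{*0}$. By (a) and Corollary \ref{inj} (a), this is equivalent to $N\sim N_{*0}$.

(c) Here $\clg=\clh_0$ and $\ker Y=\clh_0\cap\clm_1=\{0\}$. Thus $N\prec^iN_{*0}$, and $N\sim N_{*0}$ as in (b). Finally, $N_*$ is the restriction of $PT$ to $\{h:T^nh\in\clm_1\}\ominus\clm_1$, which contains $\overline{P\clr}$. So $N_{*0}$ is a restriction of $N_*$, and $N\prec^iN_*$.
\end{proof}

\begin{Remark}
The representations \eqref{min} are the ones used in \cite[Theorem 5.2]{FS}. There they are obtained from the canonical representation by moving $\clh_0\cap\clm_1$ into $\clh_1$, and from the $*$-canonical one by moving $\clh_0\cap\clm_{-1}$ into $\clh_{-1}$. The operator $Y$ is a variant of the one in \cite[Proposition 5.1]{FS}. In system theory, \eqref{min} corresponds to the two Kalman reductions of a conservative system to a minimal one; see \cite{AKP}.
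\end{Remark}

\begin{Remark}
By Theorem \ref{nil}, both central entries in Proposition \ref{example} are ultra-minimal. In fact, the two decompositions displayed there are the pairs \eqref{min}. Hence the quasi-similarity class in Theorem \ref{main} (iv) cannot be replaced by a unitary equivalence class, or even by a similarity class.
\end{Remark}

\end{document}
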